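\documentclass[twocolumn,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}
\begin{document}
\title{Asymptotic Freedom to All Orders in $\phi^4$ with Positive Bare Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a higher derivative regularization of four-dimensional $\phi^4$ theory with a real Euclidean action, bounded below, and a positive bare coupling that vanishes logarithmically with the cutoff. To all orders of perturbation theory, the continuum limit is Symanzik's asymptotically free theory, built on a false vacuum. The underlying change of sign of the coupling is also proved nonperturbatively, for up to five field components.
\end{abstract}

\pacs{11.10.Hi}

\maketitle

The coupling of $\phi^4$ theory in four dimensions grows with momentum, and the continuum limits of its ferromagnetic lattice versions are free \cite{triv}. Damping the propagator by a monotonic form factor does not remove the associated bound on the coupling \cite{Wagner}. A negative coupling gives asymptotic freedom \cite{Symanzik}, but the classical potential is then unbounded below.

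A negative bare coupling is the starting point of the nonperturbative hierarchical construction of \cite{GK}, and of \cite{Romatschke}. Other asymptotically free scalar models have an imaginary coupling \cite{BGP}, a nonlocal kinetic term \cite{Trinchero}, or higher derivatives that survive in the continuum \cite{ABHT}. Kopper \cite{Kopper} found asymptotically free solutions of the flow equations with nonpolynomial bare actions, whose stability is left open.

One may instead keep the positive quartic interaction and change only the cutoff. Gallavotti and Rivasseau \cite{GR} suggested antiferromagnetic cutoffs. Pivovarov \cite{Piv} used higher derivatives in Minkowski space, with two scales related by $\Lambda^2/M^2\propto\ln\Lambda$, and obtained a negative one loop beta function. Along that trajectory the new term, $g\Lambda^2/M^2$, is of order one, so higher orders are not negligible. Minkowski prescriptions of this kind also tend to produce nonlocal divergences \cite{AA}. Renormalizability, the effective action and a nonperturbative definition were left as open questions in \cite{Piv}.

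Here we reach the goal of \cite{Piv} to all orders, with a different regulator. From that work we keep the idea of a second parameter tied logarithmically to the cutoff. The mechanism is due to Brazovskii \cite{Braz}, who found in the Hartree approximation that fluctuations on a momentum shell can reverse the sign of a quartic vertex. Kinetic terms with such a shell were studied in $\phi^4$ for their modulated vacua \cite{BMP}. To our knowledge, the use of the shell as a regulator that gives asymptotic freedom is new, and so are statements (A) and (B) below.

We take $N$ real fields ($N=1$ in \cite{Piv}) with the Euclidean Lagrangian
\begin{equation}
\label{lagr}
{\cal L}=\frac{1+z}{2}\,\phi K(-\partial^2)\phi+\frac{m_0^2}{2}\phi^2+\frac{g_0}{4!}(\phi^2)^2,
\end{equation}
where $g_0>0$, $z>-1$, and
\begin{eqnarray}
K(k^2)&=&(k^2+m^2)\,R(k^2/M^2),\nonumber\\
R(x)&=&(1-x)^\nu+\delta^\nu x .
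\end{eqnarray}
Here $\nu\ge4$ is a fixed even integer and $\delta>0$ is small. The propagator $1/K$ is positive and integrable. So (\ref{lagr}) defines a probability measure on any torus, with no further cutoff.

The Lagrangian is local, and it is Lorentz invariant after $-\partial^2\to\square$. The extra zeros of $K$ are complex and go to infinity with $M$. We define the theory by the Euclidean integral and continue to 3+1 after the regulator is removed. We make no claim about the Minkowski prescription of \cite{Piv}.

On the shell $k^2\approx M^2$, of relative width $\delta$, the function $K$ drops to $\mu^2$, where $\mu=\delta^{\nu/2}M$. We assume $m\le\mu$, and call the modes above $\mu$ hard and the others soft. We write
\begin{equation}
\label{eps}
g_0=\epsilon y,\qquad \epsilon=\frac{96\pi^2\,\delta^{2\nu-1}}{(N+2)\,\alpha I},
\end{equation}
with $\alpha=1-1/\nu$ and $I=\int_{-\infty}^{\infty}ds/(1+s^\nu)$. The parameter $y$ is the strength of a bubble of shell modes. It stays finite as $\delta\to0$, so chains of these bubbles must be summed. They will multiply the coupling by
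\begin{eqnarray}
\label{F}
F(y)&=&\frac{N+2}{N}\left[\frac{1}{1+y}+\frac{2(N-1)}{N+2+2y}\right]-2\nonumber\\
&=&\frac{N+2-4y-4y^2}{(1+y)(N+2+2y)} .
\end{eqnarray}
This function decreases from $1$ to $-2$ and vanishes at $y_*=(\sqrt{N+3}-1)/2$. We prove two statements.

(A) \emph{Let $u\le0$, and let $y_0\ge y_*$ solve $y_0F(y_0)=u$. Treat the hard modes to any order in $\delta$, with the chains summed, and the soft modes to any order in loops. For small $\delta$, the bare parameters can be chosen so that the Green functions at momenta of order $m$ are those of ordinary $\phi^4$ with cutoff $\mu$ and bare coupling $\lambda=\epsilon u$. In each order the error is $m/\mu$ times powers of $\ln(\mu/m)$. Moreover $y=y_0+O(\delta)$ in each order, uniformly in $m/\mu$. In particular, $g_0>0$.}

(B) \emph{For $0<y<\alpha$, the exact integral over the hard modes gives a potential which tends, as $\delta\to0$ and after rescaling, to the function $v$ of (\ref{v}) below. Its quartic coupling is $g_0F(y)$.}

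The coupling in (B) is negative for $y_*<y<\alpha$. This interval is nonempty for $N\le3$ if $\nu=4$, and for $N\le5$ if $\nu=12$.

We use units with $\mu=1$, so that $M=\delta^{-\nu/2}$, and rescale $\phi\to\phi/\sqrt\epsilon$. Let $\chi(k^2)$ be smooth and nonincreasing, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. The propagator splits into the soft part $\epsilon\chi/K$ and the hard part $\epsilon D$, with $D=(1-\chi)/K$. Put $\int_k=\int d^4k/(2\pi)^4$ and
\begin{equation}
\sigma=\epsilon\int_kD,\qquad \theta=\frac{(N+2)y}{6}\,\sigma,\qquad m_0^2=a-\theta .
\end{equation}
Up to a constant, the interaction is then $S/\epsilon$, where
\begin{equation}
S=\int d^4x\left[\frac12\phi(a+zK)\phi+\frac{y}{4!}:\!(\phi^2)^2\!:\right],
\end{equation}
and Wick ordering refers to $\epsilon D$. The soft field $\varphi$ has the interaction $W$ defined by
\begin{equation}
\label{W}
e^{-W(\varphi)/\epsilon}=\big\langle e^{-S(\varphi+\zeta)/\epsilon}\big\rangle ,
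\end{equation}
where $\zeta$ is Gaussian with covariance $\epsilon D$. For $|p|\le1$, the Green functions of $\varphi$ are those of $\phi$.

We need three properties of $D$. Let $E=1/K$ for $|k|\ge1$ and $E=0$ otherwise. Below, $w$ is a multi-index, and $c$ denotes constants independent of $\delta$ and $m$. The first property is
\begin{equation}
\label{sup}
\sup E\le1+o(1),\qquad |\partial^wD|\le cE .
\end{equation}
Indeed, with $x=k^2/M^2$ we have $K\ge M^2x(1-x)^\nu+x^2$. For $x\ge1-\sqrt\delta$, the second term is at least $1-o(1)$. On $M^{-2}\le x\le1-\sqrt\delta$, the first term is smallest at an endpoint, and it is at least $1-o(1)$ at both. Next, with $t=\max(|1-x|,\delta)$, we have $R\ge t^\nu/c$ and $|R^{(n)}|\le ct^{\nu-n}$ for $n\ge1$. So each derivative of $R$ in $k$ costs at most a factor $c/(M\delta)\le c$.

For the second property, put $x=1+\delta s$. Then $K=(x+m^2/M^2)(s^\nu+x)$, and the angular integration gives
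\begin{equation}
\label{measure}
\frac{\epsilon\,d^4k}{(2\pi)^4K}=\frac{6}{(N+2)\alpha I}\,\frac{k^2}{k^2+m^2}\,\frac{ds}{s^\nu+x}.
\end{equation}
Since $s^\nu+x\ge(1+s^\nu)/2$, the measure $\epsilon E\,d^4k$ has bounded mass, of which only $O(\delta^{\nu-1})$ lies in $|1-x|>1/2$. The formula $\int ds/(r+s^\nu)=Ir^{-\alpha}$ and its derivative in $r$ now give
\begin{equation}
\label{mom}
\theta\to\frac{y}{\alpha},\qquad \epsilon\int_kD^2=\frac{6}{N+2}+O(\delta).
\end{equation}

The third property is an overlapping loop estimate, of the type used for Fermi surfaces \cite{FST}. For all $q$,
\begin{equation}
\label{overlap}
\epsilon^2\int_{k_1}\int_{k_2}E(k_1)E(k_2)E(k_1+k_2+q)\le c\delta .
\end{equation}
By the preceding remark, we may assume $|k_1|,|k_2|\ge M/2$. Fix these lengths and average over directions. If $\vartheta$ is the angle between the two vectors, their sum $p$ has the probability density $\sin\vartheta/(\pi^3|k_1||k_2|p^2)\le c/(M^2p^2)$. By Newton's theorem, the average of $|k-q|^{-2}$ over the directions of $k$ is at most $1/k^2$. Thus the left side of (\ref{overlap}) is at most $O(\delta^{\nu-1})$ plus
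\[
c\int\frac{d^4k\,E(k)}{M^2k^2}\le\frac{c}{M^2}\int_{M^{-2}}^\infty\frac{dx}{xR(x)}\le c\delta .
\]

We now expand $W$. Its $j$-leg vertex $W_j$ is a sum of connected graphs, with lines $D$ and a factor $\epsilon$ per loop. We regard $a$ and $z$ as insertions. Each of them multiplies a line or a leg by $-aD-z(1-\chi)$, which is bounded with all its derivatives. Wick ordering removes the self-loops that carry no insertion. In any one channel, the quartic vertex acts on symmetric $N\times N$ matrices as
\begin{equation}
VX=\frac y3\,({\rm tr}X+2X).
\end{equation}
Its eigenvalues are $(N+2)y/3$ on the unit matrix and $2y/3$ on traceless matrices.

Call a vertex a link if its four lines carry no insertions and run in two pairs to two different vertices. Call a graph reduced if no two links are adjacent. Every graph with legs arises from one reduced graph by stretching its links into chains. The sum over their lengths replaces $V$ at each link by
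\begin{equation}
\label{chain}
\hat V(q)=V\left[1+\frac\epsilon2\int_kD(k)D(k+q)\,V\right]^{-1}.
\end{equation}
The integral is nonnegative and largest at $q=0$. By (\ref{mom}), the geometric series converges for $y<1$ and small $\delta$, a range that contains $y_*$ when $N\le5$. For larger $y$ we use the closed form (\ref{chain}), as in the $1/N$ expansion. In both cases $\hat V$ is bounded with all its derivatives.

Choose a spanning tree of a reduced graph. Let the remaining lines carry the loop momenta, and route the external momenta, which we keep bounded, through the tree. Bound $\hat V$ and the tree lines by constants. Each loop then gives the mass of $\epsilon E\,d^4k$. So a graph with $i$ insertions is at most $c(|a|+|z|)^i$, and so are its derivatives in $y$ and in the external momenta.

If some tree line carries two loop momenta, we keep that line and gain a factor $\delta$ from (\ref{overlap}). Otherwise the graph is a cactus, which means that no line belongs to two cycles. More generally, we gain $\delta^r$ if there are $r$ tree lines, each carrying two loop momenta that flow through none of the other $r-1$.

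At fixed $j$ and $i$, any given $r$ is attained by all but finitely many reduced graphs. To see this, call a vertex special if it touches a leg or a line with an insertion. There are at most $j+2i$ of these. Any other vertex is a link, or ends a triple line, or has at least three distinct neighbors. Links are adjacent only to non-links, so a large graph has many vertices of one of the last two kinds.

Triple lines are disjoint. If there are many, we choose a tree containing one line of each, and the other two lines supply the loop momenta. Suppose instead that there are $n$ vertices with three or more neighbors. At least $n/17$ of them lie at mutual distances of three or more. Their stars are disjoint and extend to a spanning tree, which then has more than $n/17$ leaves. Discard the special leaves and keep a fifth of the rest, no two of them adjacent. Three loop momenta begin at each such leaf. They flow through its tree line, and through that of no other chosen leaf. This proves the claim.

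We will find $a,z=O(\delta)$. Hence, to any order in $\delta$, each $W_j$ is a finite sum. We stop at an arbitrary order, keeping at least the cacti with $i\le1$.

These cacti are easily listed. Count an insertion as a vertex with two legs. Deleting a cycle of $n$ lines splits a cactus into $n$ pieces. Each piece has an even number of legs, and this number is not zero, since otherwise the piece would end in a self-loop. So there is no cactus with two legs, and those with four legs are the chains. At $a=z=0$ we therefore have $W_2=O(\delta)$. For $W_4$ with all indices equal to $1$, put $X=e_1e_1^T$ and add the three channels:
\begin{eqnarray}
\label{W4}
W_4(0)&=&3\,{\rm tr}\big[X\,\hat V(0)X\big]-2y+O(\delta)\nonumber\\
&=&yF(y)+O(\delta).
\end{eqnarray}
We used (\ref{mom}), and the weights $1/N$ and $(N-1)/N$ of the singlet and traceless parts of $X$.

To first order in $a$ and $z$, the cacti in $W_2$ give $a+zK(p^2)$ plus a chain ending on the insertion. This chain does not depend on $p$, and it turns $a$ into $a/(1+y)$. Consider the map
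\begin{equation}
\label{map}
(z,a,y)\mapsto\big(\partial_{p^2}W_2(0),\ W_2(0),\ W_4(0)\big).
\end{equation}
At $(0,0,y_0)$ its Jacobian is triangular up to $O(\delta)$, with diagonal entries $1$, $1/(1+y_0)$ and $F(y_0)+y_0F'(y_0)<0$. The inverse Jacobian and the second derivatives are bounded. So some point within $O(\delta)$ of $(0,0,y_0)$ is mapped to $(0,0,u)$.

Next we treat the soft modes by the flow equation \cite{Pol,KKS}. Add corrections $\sum_{l\ge1}\epsilon^l(z_l,a_l,y_l)$ to the point just found, and write $W_j=\sum_l\epsilon^lW_{j,l}$. The index $l$ counts soft loops; the factors $\epsilon$ inside hard graphs are not expanded. The vertex $W_{2,0}$ is $O(\delta p^4)$. We move it into the soft propagator, which becomes $\epsilon\chi/\tilde K$ with $\tilde K=K+\chi W_{2,0}$.

Integrating out the modes between $\Lambda$ and $1$ gives vertices $L_{j,l}$, with $L_{2,0}=0$. The others equal $W_{j,l}$ at $\Lambda=1$, and
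\begin{eqnarray}
\label{flow}
\partial_\Lambda L_{j,l}&=&\frac12\int_k\dot C(k)\,L_{j+2,l-1}(k,-k,\dots)\nonumber\\
&&-\frac12\sum\dot C(q)\,L_{j_1,l_1}L_{j_2,l_2}.
\end{eqnarray}
Here $\dot C=-\partial_\Lambda\chi(k^2/\Lambda^2)/\tilde K$. The sum runs over $j_1+j_2=j+2$, $l_1+l_2=l$, and the divisions of the legs, with $q$ the momentum between the two factors.

Bars will denote the same objects in ordinary $\phi^4$, with propagator $\epsilon\chi/(k^2+m^2)$, coupling $u$, and a mass counterterm fixed by $\bar L_2(0)=0$ at $\Lambda=m$. For $m\le\Lambda\le1$, the function $\dot C$ is supported in $\Lambda\le|k|\le2\Lambda$, and $|\partial^w\dot C|\le c\Lambda^{-3-|w|}$. Its difference from the barred function obeys the same bound with an extra factor $\Lambda$.

We require that the three numbers in (\ref{map}), taken for $L$, equal the barred ones at $\Lambda=m$. Fix any $\rho\ge2$ and put $d=4-j-|w|$. We claim that, for $|p_i|\le\rho\Lambda$,
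\begin{equation}
\label{bounds}
|\partial^w\bar L_{j,l}|\le\Lambda^dP,\quad
|\partial^w(L_{j,l}-\bar L_{j,l})|\le\Lambda^{d+1}P,
\end{equation}
where $P$ denotes polynomials in $\ln(1/\Lambda)$ with coefficients independent of $\delta$ and $m$.

We use induction on $l$ and, at fixed $l$, on $j$. The right side of (\ref{flow}) contains only earlier vertices. In the barred theory, power counting bounds its derivative $\partial^w$ by $\Lambda^{d-1}P$. The first bound in (\ref{bounds}) follows by integrating down from $\Lambda=1$ for $d\le0$, by integrating $\bar L_2(0)$ up from $\Lambda=m$, and by Taylor's formula.

The difference of the two right sides is at most $\Lambda^dP$, since each term contains one difference. We begin each order $l$ with $d\ge0$ at zero momentum, where symmetry leaves only the three numbers of (\ref{map}). The quadratic term in (\ref{flow}) vanishes there, because $\dot C=0$ near $q=0$. So only order $l-1$ enters, and integration up from $\Lambda=m$ gives $\Lambda^{d+1}P$. At $\Lambda=1$ this fixes bounded values for the three numbers at order $l$. Inverting the Jacobian of (\ref{map}), we find bounded $z_l,a_l,y_l$. Hence all $W_{j,l}$ are bounded. For $d\le-1$ we integrate down from $\Lambda=1$, noting that a bounded initial value is at most $c\Lambda^{d+1}$. Taylor's formula extends the cases $d\ge0$ to nonzero momenta, and the induction closes.

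It remains to integrate the modes below $m$. In each order this gives finitely many graphs, whose lines carry momenta $|k|\le2m$. By (\ref{bounds}), the amputated $j$-point functions of the two theories differ by at most $m^{4-j}\,m\,P$, with $P$ taken at $\Lambda=m$. This proves (A).

The barred action may also contain the usual coupling and field counterterms, which grow as powers of $\ln(\mu/m)$. The constants in the induction then acquire such powers too, and the factor $m/\mu$ still wins. With these counterterms the barred Green functions have limits in each order \cite{Pol,KKS}. So at fixed $\delta$ and $u<0$ our theory is renormalizable to all orders, and its limit is renormalized $\phi^4$ with the negative coupling $\epsilon u$. At large momentum $p$, its four-point function follows Symanzik's law \cite{Symanzik}
\begin{equation}
\label{run}
g(p)\simeq-\frac{1}{b\ln(p/m)},\qquad b=\frac{N+8}{48\pi^2}.
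\end{equation}

To find the running of the bare coupling, let $\lambda$ follow the trajectory (\ref{run}) at $p=\mu$. Keep $u<0$ fixed and determine $\delta$ from $\epsilon u=\lambda$. This is the regime
\begin{equation}
\delta^{2\nu-1}\propto\frac{1}{\ln(M/m)} .
\end{equation}
Since (A) is uniform in $\delta$ and $m/\mu$, it gives $g_0=\epsilon y\simeq\lambda/F(y_0)$, or
\begin{equation}
g_0\simeq\frac{1}{b\,|F(y_0)|\ln(M/m)}>0 .
\end{equation}
This is the running generated by $\beta(g_0)=bF(y_0)g_0^2$. For one real field,
\begin{equation}
\label{beta}
\beta(g_0)=\frac{3}{16\pi^2}\,\frac{1-2y_0}{1+y_0}\,g_0^2 ,
\end{equation}
which is negative for $y_0>1/2$. Thus both the bare coupling and the momentum dependent coupling vanish in the ultraviolet.

We turn to (B), where no expansion is used. Put $a=z=0$, take a constant $\varphi$ on a torus of volume $\Omega$, and let $U=W/\Omega$ be given by the exact integral (\ref{W}). We let $\Omega\to\infty$, so that momentum sums become integrals, and then $\delta\to0$. We show that $U(\varphi)-U(0)$ tends, uniformly on bounded sets, to the function $v$ with $v(0)=0$ and
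\begin{eqnarray}
\label{v}
\nabla v&=&\Sigma\varphi-\frac y3\,\varphi^2\varphi,\\
\label{gap}
\Sigma&=&\frac12V\big[\varphi\varphi^T+T(\Sigma)\big],\\
\label{T}
T(\Sigma)&=&\frac{6}{(N+2)\alpha}\big[(1+\Sigma)^{-\alpha}-1\big].
\end{eqnarray}

Let ${\sf P}$ be the interacting measure of $\zeta$. The function $(\phi^2)^2$ is convex, and Wick ordering adds the squared mass $-\theta$. So the Hessian of the action of $\zeta$ is at least
\[
\frac{D^{-1}-\theta}{\epsilon}\ge A\equiv\frac{\kappa}{\epsilon}D^{-1},\qquad\kappa=1-\theta\sup D .
\]
By (\ref{sup}) and (\ref{mom}), $\kappa\ge1-y/\alpha-o(1)>0$. The Bakry--\'Emery inequality \cite{BE} states that, if the Hessian is at least a constant matrix $A>0$, then every probability measure ${\sf Q}$ with $h=\ln(d{\sf Q}/d{\sf P})$ satisfies
\begin{equation}
\label{lsi}
0\le\langle h\rangle_{\sf Q}\le\frac12\big\langle\nabla h\cdot A^{-1}\nabla h\big\rangle_{\sf Q}.
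\end{equation}
It does not involve the dimension, so we may apply it to finitely many modes and pass to the limit. Its use to control a mean field approximation follows \cite{LMY}.

We take ${\sf Q}$ Gaussian, with covariance $\epsilon D_\Sigma$, where $D_\Sigma=D(1+\Sigma D)^{-1}$. The symmetric matrix $\Sigma$ solves (\ref{gap}) with $T$ replaced by
\[
T_\delta(\Sigma)=\epsilon\int_k(D_\Sigma-D).
\]
For $\Sigma\ge-\theta$ we have $0\le D_\Sigma\le D/\kappa$, hence $-\sigma\le T_\delta\le\sigma/\kappa$. The right side of (\ref{gap}) is then bounded and at least $-\theta$, and Brouwer's theorem gives a solution. The equation reads $2V^{-1}\Sigma-T_\delta(\Sigma)=\varphi\varphi^T$, and the derivative of its left side is at least $2V^{-1}>0$. So the solution is unique, smooth in $\varphi$, and stable under changes of $T_\delta$. By (\ref{measure}), $T_\delta\to T$ uniformly on bounded sets of $\Sigma\ge-\theta$.

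We have $\langle h\rangle_{\sf Q}=\Omega(U_{\sf Q}-U)/\epsilon$, where $\Omega U_{\sf Q}$ is $\langle S\rangle_{\sf Q}$ plus $\epsilon$ times the entropy of ${\sf Q}$ relative to the free hard measure. Up to a constant,
\[
\epsilon h=S(\varphi+\zeta)-\frac12\int d^4x\,\zeta\Sigma\zeta .
\]
Wick order this expression with respect to ${\sf Q}$. The linear term vanishes because $\zeta$ has no zero mode. The quadratic term vanishes by (\ref{gap}). Only terms of the form $\varphi:\!\zeta^3\!:$ and $:\!\zeta^4\!:$ remain. The right side of (\ref{lsi}) therefore consists of two vacuum graphs, with two vertices joined by three and by four lines. Both are bounded by (\ref{overlap}), and we obtain
\begin{equation}
\label{error}
0\le U_{\sf Q}-U\le c\,(1+\varphi^2)\,\delta .
\end{equation}

Under a variation of $\Sigma$, the entropy term of $U_{\sf Q}$ changes by $-\frac12{\rm tr}(\Sigma\,dT_\delta)$. The interaction term changes by $\frac14{\rm tr}(V[\varphi\varphi^T+T_\delta]\,dT_\delta)$. These cancel by (\ref{gap}), so $\nabla U_{\sf Q}$ may be computed at fixed ${\sf Q}$:
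\[
\nabla U_{\sf Q}=\frac y6\big(\varphi^2+{\rm tr}\,T_\delta+2T_\delta\big)\varphi=\Sigma\varphi-\frac y3\,\varphi^2\varphi .
\]
Together with (\ref{error}), this gives (\ref{v}). At small $\varphi$ we have $T\simeq-6\Sigma/(N+2)$. Solving (\ref{gap}) for the singlet and traceless parts of $\Sigma$, we find
\begin{equation}
v=\frac{yF(y)}{4!}(\varphi^2)^2+O(|\varphi|^6).
\end{equation}
This agrees with (\ref{W4}) and proves (B).

The result does not depend on splitting the modes. For $m=\mu$, the estimates used in this proof also hold with $D=E=1/K$ at all $k\ne0$. Then $\varphi^2/2+v$ is the limit of the exact potential of the zero mode, with every other mode integrated out.

At large $\varphi$, (\ref{gap}) gives $v\simeq y(\varphi^2)^2/4!$. So for $y_*<y<\alpha$ the soft potential is bounded below, but it dips under its value at the origin. Its minimum breaks the symmetry and lies at $\phi\sim\mu/\sqrt\epsilon$ in the original normalization. For $m\ll\mu$, the asymptotically free theory is thus built on a false vacuum, and the true one recedes with the cutoff.

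We have only a semiclassical estimate of the lifetime. Instantons \cite{Fubini} of size $1/p$ have action $16\pi^2/|g(p)|$. With (\ref{run}), the decay rate per unit volume behaves as $\int dp\,p^{3-(N+8)/3}$, up to logarithms. This converges in the ultraviolet for $N\ge5$ and diverges for $N\le3$.

To sum up, a positive quartic interaction with a purely kinetic regulator can be asymptotically free. The regularized theory exists nonperturbatively, its effective potential is known with a controlled error, and it is renormalizable to all orders. No ghosts remain in the limit, since the Green functions are those of ordinary renormalized $\phi^4$. Unlike the hierarchical construction of \cite{GK}, our continuum limit is only perturbative. It does not conflict with \cite{triv}, where the couplings are ferromagnetic.

Three problems remain open:
\begin{itemize}
\item
Can the continuum limit of the false vacuum be constructed beyond perturbation theory for $N\ge5$?
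\item
Does the sign change in (B) extend to $N\ge6$, where the hard action is not convex at $y_*$?
\item
Does the mechanism survive gauge and Yukawa couplings?
\end{itemize}

\end{document}
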